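\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Brownian occupation measures with large intersections]{Brownian occupation measures with large intersections: \\ a short proof of localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Park's theorem that Brownian occupation measures, conditioned on large self-intersections or large mutual intersections, converge up to shifts to the square of a Gagliardo-Nirenberg optimizer. The proof covers the full range of parameters and the associated Gibbs measures, and gives exponential concentration. It does not compactify the space of measures. Instead, we split path space into $e^{o(t)}$ cells and replace the smoothed occupation measure by its mean on each cell. It\^o's formula and Jensen's inequality bound the Dirichlet energy of this mean, and the theorem follows from the stability of the Gagliardo-Nirenberg inequality. The required exponential approximation of the intersection local times is proved from scratch.
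\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intersections of Brownian motions}

Let $W, W^1, \dots, W^p$ be independent Brownian motions in $\R^d$ started at the origin, with occupation measures
\[
L_t(A) = \frac1t \int_0^t \mathbf{1}_A(W_s) \dd s, \qquad L_t^{\otimes p} = (L_t^1, \dots, L_t^p).
\]
Write $\varphi_\epsilon$ for the centered Gaussian density with covariance $\epsilon\,\mathrm{Id}$. When $d = 1$, the measure $tL_t$ has a continuous density $\ell_t$, and for real $q > 1$ the \emph{self-intersection local time} is $\beta([0,t]^q) = \|\ell_t\|_q^q$. When $p \ge 2$ and $d(p-1) < 2p$, the \emph{mutual intersection local time} is the limit in probability
\[
\alpha([0,t]^p) = \lim_{\epsilon \to 0} \alpha_\epsilon([0,t]^p), \qquad \alpha_\epsilon([0,t]^p) = t^p \int_{\R^d} \prod_{j=1}^p (L_t^j \ast \varphi_\epsilon)(x) \dd x;
\]
see \cite[Chapter~2]{Chen2010}. The upper tails of both quantities are governed by the variational problem
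\begin{equation}
\label{eq:var}
\Theta_{d,q} = \inf \bigl\{ \I(\psi) : \psi \in H^1(\R^d), \ \|\psi\|_2 = \|\psi\|_{2q} = 1 \bigr\}, \qquad \I(\psi) = \tfrac12 \|\nabla \psi\|_2^2,
\end{equation}
with $q = p$ in the mutual case \cite{ChenLi2004, Chen2010}. For $q>1$ and $d(q-1) < 2q$, we have $\Theta_{d,q} > 0$, and the nonnegative minimizers are exactly the translates of one positive radial function $\psi_{d,q}$ \cite{Weinstein1983, Kwong1989} (see also \cite{Frank2013}). Let $\mu_{d,q}$ be the probability measure with density $\psi_{d,q}^2$.

Park \cite{Park2026} showed that $\mu_{d,q}$ describes the paths that produce these tails. Give $(\mathcal{M}_1(\R^d))^p$ the weak topology, and let $\widetilde{\mathcal{M}}_1^{\otimes p}(\R^d)$ be its quotient by \emph{diagonal} shifts, which move all $p$ measures by the same vector. A tilde denotes an orbit, and we drop the superscript when $p = 1$. We say that $\widetilde L_t^{\otimes p}$ converges to a point \emph{exponentially fast} under laws $\mathbb{Q}_t$ if
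\[
\limsup_{t \to \infty} \frac1t \log \mathbb{Q}_t \bigl( \widetilde L_t^{\otimes p} \notin U \bigr) < 0
\]
for every open neighborhood $U$ of that point. The main results of \cite{Park2026} are the following two theorems.

\begin{theorem}
\label{thm:self}
Let $d = 1$ and $q > 1$. Under $\P(\,\cdot \mid \beta([0,t]^q) \ge t^q)$, the orbit $\widetilde L_t$ converges to $\widetilde\mu_{1,q}$ in $\widetilde{\mathcal{M}}_1(\R)$ exponentially fast.
\end{theorem}

\begin{theorem}
\label{thm:mutual}
Let $p \ge 2$ and $d(p-1) < 2p$. Under $\P(\,\cdot \mid \alpha([0,t]^p) \ge t^p)$, the orbit $\widetilde L_t^{\otimes p}$ converges to the orbit of $(\mu_{d,p}, \dots, \mu_{d,p})$ in $\widetilde{\mathcal{M}}_1^{\otimes p}(\R^d)$ exponentially fast. Up to diagonal shifts, $(\psi_{d,p}, \dots, \psi_{d,p})$ is the only nonnegative minimizer of $\sum_j \I(\psi^j)$ subject to $\|\psi^j\|_2 = 1$ and $\|\prod_j \psi^j\|_2 = 1$.
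\end{theorem}

The same paper treats Gibbs measures that reward intersections.

\begin{theorem}
\label{thm:self-gibbs}
Let $d = 1$, $q > 1$ and $0 < \gamma < \frac{2q}{q-1}$. Under
\[
\mathrm{d}\widehat\P_t = Z_t^{-1} \exp \bigl\{ t^{1-\gamma} \beta([0,t]^q)^{\gamma/q} \bigr\} \dd \P,
\]
the orbit $\widetilde L_t$ converges exponentially fast to the orbit of $\psi^2 \dd x$. Here $\psi$ is the nonnegative maximizer, unique up to shifts, of $\|\psi\|_{2q}^{2\gamma} - \I(\psi)$ subject to $\|\psi\|_2 = 1$.
\end{theorem}

\begin{theorem}
\label{thm:mutual-gibbs}
Let $p \ge 2$, $d(p-1) < 2p$ and $0 < \gamma < \frac{2p}{d(p-1)}$. Under
\[
\mathrm{d}\widehat\P_t = Z_t^{-1} \exp \bigl\{ p t^{1-\gamma} \alpha([0,t]^p)^{\gamma/p} \bigr\} \dd \P,
\]
the orbit $\widetilde L_t^{\otimes p}$ converges exponentially fast to the orbit of $(\psi^2 \dd x, \dots, \psi^2 \dd x)$. Here $(\psi, \dots, \psi)$ is the nonnegative maximizer, unique up to diagonal shifts, of $p \|\prod_j \psi^j\|_2^{2\gamma/p} - \sum_j \I(\psi^j)$ subject to $\|\psi^j\|_2 = 1$.
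\end{theorem}

Our purpose is to give a simpler proof of these four theorems. There are two obstacles: the Donsker-Varadhan upper bound holds only for compact sets, and intersection local times are discontinuous functionals of the occupation measures. Propositions~\ref{prop:energy} and \ref{prop:approx} below remove them in turn. In \cite{Park2026}, the theorems are deduced from large deviation principles (LDPs) on a compactification of $\widetilde{\mathcal{M}}_1^{\otimes p}$. We neither use nor reprove those LDPs, and we use no other result of that paper.

We handle the two settings together by fixing parameters as follows:
\[
\text{(S)} \quad d = p = 1, \ q > 1; \qquad\qquad \text{(M)} \quad q = p \ge 2, \ d(p-1) < 2p.
\]
Put $X_t = t^{-1} \beta([0,t]^q)^{1/q}$ in case (S) and $X_t = t^{-1} \alpha([0,t]^p)^{1/p}$ in case (M). In both cases the conditioning event is $\{X_t \ge 1\}$ and the Gibbs weight is $\exp\{pt X_t^\gamma\}$. For nonnegative $g^1, \dots, g^p \in L^q(\R^d)$, set
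\[
\Phi(g^1, \dots, g^p) = \bigl\| (g^1 \cdots g^p)^{1/p} \bigr\|_q, \qquad X_{t,\epsilon} = \Phi(L_t^1 \ast \varphi_\epsilon, \dots, L_t^p \ast \varphi_\epsilon).
\]

\subsection{An energy bound for occupation measures}

Mukherjee and Varadhan \cite{MukherjeeVaradhan2016} overcame the first obstacle by adding to $\widetilde{\mathcal{M}}_1$ all countable collections of orbits of sub-probability measures, and proving a full LDP on the resulting compact space. Versions for several paths appear in \cite{Mukherjee2017, Park2026}. We replace this construction by a single estimate for a single path.

\begin{proposition}
\label{prop:energy}
Let $d \ge 1$, $q > 1$ and $\epsilon_t = 1/\log t$. For $t \ge 3$, there is a random function $\psi_t \in H^1(\R^d)$, determined by $W[0,t]$ and taking finitely many values, such that $\psi_t \ge 0$, $\|\psi_t\|_2 \le 1$, and as $t \to \infty$,
\begin{gather}
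\label{eq:energy}
\E \exp\{ t\, \I(\psi_t) \} \le e^{o(t)}, \\
\label{eq:close}
\frac1t \log \P \bigl( \|L_t \ast \varphi_{\epsilon_t} - \psi_t^2\|_q > \delta \bigr) \to -\infty \quad \text{for every } \delta > 0.
\end{gather}
\end{proposition}

The reason is that the lack of compactness is cheap. Up to a small error in $L^q$, a smoothed probability measure is described by a few bumps, and the path can reach only polynomially many locations for each of them. We can therefore afford a union bound over all descriptions, without first taking a quotient by shifts.

The ingredients have precedents. Covering a space by few convex sets and using a non-asymptotic bound on each is the strategy of Cook and Dembo \cite{CookDembo2020} for random graphs; see also Austin's decomposition of low-complexity Gibbs measures \cite{Austin2019}. Bounding the probability of an event through the conditional mean of the empirical measure goes back to Csisz\'ar \cite{Csiszar1984} for independent samples. The test potential $-\Delta u/2u$ is that of Donsker and Varadhan \cite{DonskerVaradhan}, and our count of the cells is in the spirit of Maurey's empirical method \cite{Pisier1981}. Localization up to shifts for another self-attracting model was proved by Bolthausen \cite{Bolthausen1994} well before the compactification was introduced.

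\subsection{Exponential approximation of intersection local times}

The second obstacle is removed by the following bound. It is uniform in $t$, so it also applies with $\epsilon = \epsilon_t$.

\begin{proposition}
\label{prop:approx}
In cases {\rm (S)} and {\rm (M)}, for all $\delta, M > 0$ there is $\epsilon_0 > 0$ such that
\[
\P( |X_t - X_{t,\epsilon}| > \delta ) \le e^{-Mt} \qquad \text{for all } t \ge 1 \text{ and } 0 < \epsilon \le \epsilon_0.
\]
\end{proposition}

Estimates of this kind are known \cite{ChenLi2004, Chen2010, KoenigMukherjee2013, Mori2020, Park2026}. In case (S) we use subadditivity in time, a standard device in this subject \cite{Chen2010}. In case (M) the closest argument is Mori's \cite{Mori2020}, for compactly supported test functions. Like him, we start from Le Gall's moment formula and H\"older's inequality. He then separates the spatial variables by splitting the time increments into short and long ones and applying the Chapman-Kolmogorov equation. We observe that it is enough to exploit cancellation in \emph{every other} variable. These variables are already separated, so only the continuity of translations in $L^p$ is needed. This takes the place of the Brownian bridge and Riesz kernel estimates of \cite[Section~2]{Park2026}.

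\subsection{Outline and notation}

The proof has four parts.
\begin{enumerate}
\item Section~\ref{sec:approx} proves Proposition~\ref{prop:approx}.
\item Section~\ref{sec:energy} proves Proposition~\ref{prop:energy}.
\item Section~\ref{sec:main} deduces Theorems~\ref{thm:self} and \ref{thm:mutual}, and then obtains Theorems~\ref{thm:self-gibbs} and \ref{thm:mutual-gibbs} by scaling.
\item Appendix~\ref{sec:var} contains the deterministic facts about \eqref{eq:var} used in Section~\ref{sec:main}.
\end{enumerate}
Besides textbook results and the description of the minimizers of \eqref{eq:var}, we use only the classical Donsker-Varadhan \emph{lower} bound \cite{DonskerVaradhan}: if $\psi \in H^1(\R^d)$ and $O \subseteq \mathcal{M}_1(\R^d)$ is a weakly open set containing $\psi^2 \dd x$, then
\begin{equation}
\label{eq:DV}
\liminf_{t \to \infty} \frac1t \log \P(L_t \in O) \ge -\I(\psi).
\end{equation}

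We abbreviate $\Theta = \Theta_{d,q}$, $\psi_* = \psi_{d,q}$ and $a = \frac{d(q-1)}{2q} \in (0,1)$. By scaling, \eqref{eq:var} is equivalent to the sharp Gagliardo-Nirenberg inequality
\begin{equation}
\label{eq:GN}
\|\psi\|_{2q}^2 \le \bigl( \I(\psi)/\Theta \bigr)^a \, \|\psi\|_2^{2(1-a)}.
\end{equation}
For $y > 0$, let $\psi^{(y)}(x) = y^{d/(4a)} \psi_*(y^{1/(2a)} x)$. Then $\|\psi^{(y)}\|_2 = 1$, $\|\psi^{(y)}\|_{2q}^2 = y$ and $\I(\psi^{(y)}) = \Theta y^{1/a}$. Constants $C$ depend only on $d$, $p$ and $q$.

\section{Exponential approximation}
\label{sec:approx}

\subsection{Approximating self-intersections}

\begin{proof}[Proof of Proposition~\ref{prop:approx} in case {\rm (S)}]
We first check that $\|\ell_1\|_q$ has all exponential moments. Since $\|\ell_1\|_1 = 1$, interpolation gives $\|\ell_1\|_q^m \le 1 + \|\ell_1\|_m^m$ for integers $m \ge q$. By Kac's moment formula, for any $\theta > 0$,
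\[
\E \|\ell_1\|_m^m = m! \int_{\substack{s_i > 0 \\ s_1 + \dots + s_m < 1}} \prod_{i=2}^m \frac{1}{\sqrt{2\pi s_i}} \dd \mathbf{s}
\le m!\, e^\theta \Bigl( \int_0^\infty \frac{e^{-\theta s}}{\sqrt{2\pi s}} \dd s \Bigr)^{m-1} = m!\, e^\theta (2\theta)^{-(m-1)/2}.
\]
Taking $2\theta > \lambda^2$ shows that $\E e^{\lambda \|\ell_1\|_q} < \infty$ for every $\lambda > 0$.

The variable $Y_\epsilon = \|\ell_1 - \ell_1 \ast \varphi_\epsilon\|_q$ is at most $2\|\ell_1\|_q$ and tends to zero almost surely. Let $\lambda = (M+1)/\delta$. By dominated convergence, there is $\epsilon_0$ such that $\E e^{\lambda Y_\epsilon} \le e^{1/2}$ for $\epsilon \le 2\epsilon_0$.

Cut $[0,t]$ into $n = \lceil t \rceil \le 2t$ intervals of length $\tau = t/n \in [1/2, 1]$. By the triangle inequality, independence of increments and scaling, $\|\ell_t - \ell_t \ast \varphi_\epsilon\|_q$ is at most a sum of $n$ independent copies of $\tau^{1-a} Y_{\epsilon/\tau}$. Hence, for $\epsilon \le \epsilon_0$,
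\[
\P(|X_t - X_{t,\epsilon}| > \delta) \le \P\bigl( \|\ell_t - \ell_t \ast \varphi_\epsilon\|_q > \delta t \bigr) \le e^{n/2 - \lambda \delta t} \le e^{-Mt}. \qedhere
\]
\end{proof}

\subsection{Approximating mutual intersections}

Assume (M). For $\nu \in L^1 \cap L^\infty(\R^d)$, define
\[
B^\nu_{s,s'}(y,z) = \int_{\R^d} \nu(w) \varphi_s(y-w) \varphi_{s'}(z+w) \dd w, \qquad
b(\nu) = \int_0^\infty \!\! \int_0^\infty e^{-s-s'} \|B^\nu_{s,s'}\|_{L^p(\R^{2d})} \dd s \dd s'.
\]
Since $\|\varphi_s\|_p = C s^{-a}$, Minkowski's inequality gives $\|B^\nu_{s,s'}\|_p \le C \|\nu\|_1 (ss')^{-a}$. As $a < 1$, it follows that $b(\nu) \le C\|\nu\|_1$. For fixed $s, s'$, continuity of translations gives $B^{\varphi_\epsilon}_{s,s'} \to \varphi_s \otimes \varphi_{s'}$ in $L^p$ as $\epsilon \to 0$. By dominated convergence,
\begin{equation}
\label{eq:omega}
\omega(\epsilon) := \sup_{0 < \epsilon' < \epsilon} b(\varphi_{\epsilon'} - \varphi_\epsilon) \to 0 \qquad \text{as } \epsilon \to 0.
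\end{equation}

\begin{lemma}
\label{lem:moment}
Let $m$ be even and $K_\nu(x_1, \dots, x_m) = \E \prod_{i=1}^m \int_0^t \nu(x_i - W_s) \dd s$. Then
\[
\|K_\nu\|_{L^p(\R^{dm})} \le m!\, e^t \bigl( \|\nu\|_1\, b(\nu) \bigr)^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $H_{\mathbf{s}}(x_1, \dots, x_m) = \prod_{i=1}^m \varphi_{s_i}(x_i - x_{i-1})$, where $x_0 = 0$. Ordering the $m$ times writes $K_\nu$ as a sum of $m!$ functions, each obtained by permuting the variables of
\[
\int_{\substack{s_i > 0 \\ s_1 + \dots + s_m < t}} \nu^{\otimes m} \ast H_{\mathbf{s}} \dd \mathbf{s}.
\]
On this domain $1 \le e^{t - s_1 - \dots - s_m}$, so
\begin{equation}
\label{eq:K}
\|K_\nu\|_p \le m!\, e^t \int_{(0,\infty)^m} e^{-s_1 - \dots - s_m} \|\nu^{\otimes m} \ast H_{\mathbf{s}}\|_p \dd \mathbf{s}.
\end{equation}
No factor of $H_{\mathbf{s}}$ contains two odd-indexed variables. Convolving with $\nu$ in $x_1, x_3, \dots, x_{m-1}$ therefore gives
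\[
\prod_{i=1}^{m/2} B^\nu_{s_{2i-1}, s_{2i}} (x_{2i-1} - x_{2i-2},\, x_{2i} - x_{2i-1}).
\]
Taking the increments $x_i - x_{i-1}$ as new variables shows that this function has $L^p$ norm $\prod_i \|B^\nu_{s_{2i-1}, s_{2i}}\|_p$. By Young's inequality, each of the remaining $m/2$ convolutions costs at most a factor $\|\nu\|_1$. Inserting these bounds in \eqref{eq:K} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx} in case {\rm (M)}]
Omit the argument $[0,t]^p$ from $\alpha$ and $\alpha_\epsilon$, and let $0 < \epsilon' < \epsilon$. By telescoping, $\alpha_{\epsilon'} - \alpha_\epsilon$ is a sum of $p$ terms of the form
\[
Y = \int_{\R^d} \prod_{j=1}^p \Bigl( \int_0^t \nu_j(x - W^j_s) \dd s \Bigr) \dd x,
\]
where one $\nu_j$ equals $\varphi_{\epsilon'} - \varphi_\epsilon$ and each of the others is $\varphi_{\epsilon'}$ or $\varphi_\epsilon$. Choose an even integer $m \in [t, t+2]$, so that $(m!\, e^t)^{1/m} \le em \le 3et$. Independence, H\"older's inequality and Lemma~\ref{lem:moment} give
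\[
\E Y^m = \int_{\R^{dm}} \prod_{j=1}^p K_{\nu_j} \le \prod_{j=1}^p \|K_{\nu_j}\|_p \le (m!\, e^t)^p \bigl( C \omega(\epsilon) \bigr)^{m/2} \le \bigl( C t^p \sqrt{\omega(\epsilon)} \bigr)^m.
\]
Summing the $p$ terms and letting $\epsilon' \to 0$, we get $\|\alpha - \alpha_\epsilon\|_{L^m(\P)} \le C t^p \sqrt{\omega(\epsilon)}$ by Fatou's lemma. Since $|X_t - X_{t,\epsilon}|^p \le t^{-p} |\alpha - \alpha_\epsilon|$, Markov's inequality yields
\[
\P(|X_t - X_{t,\epsilon}| > \delta) \le \bigl( C \delta^{-p} \sqrt{\omega(\epsilon)} \bigr)^m.
\]
By \eqref{eq:omega}, the base is at most $e^{-M}$ for all small $\epsilon$. As $m \ge t$, the proof is complete.
\end{proof}

\section{The energy bound: conditional means}
\label{sec:energy}

\subsection{The mean occupation measure on an event}

The next lemma holds for an arbitrary event and at every finite time.

\begin{lemma}
\label{lem:mean}
Let $t, \epsilon, \eta > 0$, and let $A$ be an event with $\P(A) > 0$. Put
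\[
f_A = \E[L_t \ast \varphi_\epsilon \mid A], \qquad \psi_A = \sqrt{f_A + \eta} - \sqrt\eta.
\]
Then $\psi_A \in H^1(\R^d)$, $\ 0 \le f_A - \psi_A^2 \le 2\sqrt{\eta \varphi_\epsilon(0)}$, and
\[
\P(A) \exp\{ t\, \I(\psi_A) \} \le \sqrt{1 + \varphi_\epsilon(0)/\eta}.
\]
\end{lemma}

\begin{proof}
The function $f = f_A$ is the convolution of a probability measure with $\varphi_\epsilon$. Thus $f \le \varphi_\epsilon(0)$, and $f$ and all its derivatives lie in $L^1 \cap L^\infty$. The first two claims follow, since $0 \le \psi_A \le \sqrt f$ and $f - \psi_A^2 = 2\sqrt\eta\, \psi_A$.

Let $u = \sqrt{f + \eta}$ and $V = -\Delta u / 2u$. The function $V$ is bounded, and by It\^o's formula $u(x + W_s) \exp\{\int_0^s V(x + W_r) \dd r\}$ is a martingale. Hence, for every $x$,
\[
\P(A)\, \E \Bigl[ \exp \int_0^t V(x + W_s) \dd s \Bigm| A \Bigr] \le \frac{\sup u}{\inf u} \le \sqrt{1 + \varphi_\epsilon(0)/\eta}.
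\]
Integrate against $\varphi_\epsilon(x) \dd x$. Under the probability measure $\varphi_\epsilon(x) \dd x \otimes \P(\,\cdot \mid A)$, the exponent has mean $t \int V f$. Jensen's inequality therefore gives
\[
\P(A) \exp \Bigl\{ t \int V f \Bigr\} \le \sqrt{1 + \varphi_\epsilon(0)/\eta}.
\]
Finally, $f/u = u - \eta/u$, so integration by parts shows that
\[
\int V f = \frac12 \int \nabla u \cdot \nabla \Bigl( \frac fu \Bigr) = \frac12 \int |\nabla u|^2 \Bigl( 1 + \frac{\eta}{u^2} \Bigr) \ge \I(\psi_A). \qedhere
\]
\end{proof}

\subsection{A partition of path space}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Take $\epsilon = \epsilon_t \le 1$, $\eta = 1/t$, $h = t^{-1/(2d+2)}$ and $n = \lceil \sqrt t\, \rceil$, so that $1/n \le h^{d+1}$. Tile $\R^d$ by the cubes $Q_z = z + [0,h)^d$, $z \in h\mathbb{Z}^d$. Let $G = \{\max_{s \le t} |W_s| \le t^2\}$. By the reflection principle, $\P(G^c) \le 4d\, e^{-t^3/2d}$.

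Partition $G$ into \emph{cells} according to the value of the array
\[
\bigl( \lfloor n L_t(Q_z) \rfloor \bigr)_{z \in h\mathbb{Z}^d}.
\]
Its entries are nonnegative integers with sum at most $n$. They vanish outside a fixed set of $N \le (2t^2/h + 2)^d$ indices. So the number of cells is at most $(N+1)^n = \exp\{O(\sqrt t \log t)\}$.

On each cell $A$ of positive probability, let $\psi_t$ be the function $\psi_A$ of Lemma~\ref{lem:mean}. Elsewhere let $\psi_t = 0$. Then $\|\psi_t\|_2 \le 1$, because $\psi_A^2 \le f_A$. Summing the bound of Lemma~\ref{lem:mean} over the cells gives \eqref{eq:energy}:
\[
\E \exp\{ t\, \I(\psi_t) \} \le 1 + (N+1)^n \sqrt{1 + t \varphi_\epsilon(0)} = e^{o(t)}.
\]

Now let $\mu$ and $\mu'$ be two values of $L_t$ on the same cell $A$. Then $|\mu(Q_z) - \mu'(Q_z)| \le 1/n$ for all $z$. Moving the mass in each $Q_z$ to the point $z$, we find
\[
|(\mu - \mu') \ast \varphi_\epsilon(x)| \le 2\sqrt d\, h \|\nabla \varphi_\epsilon\|_\infty + \frac1n \sum_{z \in h\mathbb{Z}^d} \varphi_\epsilon(x - z) \le C h \epsilon^{-(d+1)/2}.
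\]
Here we used that the sum is at most $(h^{-1} + \epsilon^{-1/2})^d$, as one sees by comparing with an integral in each coordinate. Averaging over $\mu'$ bounds $\|L_t \ast \varphi_\epsilon - f_A\|_\infty$ on $A$ by the same quantity. Lemma~\ref{lem:mean} also gives $\|f_A - \psi_A^2\|_\infty \le 2 t^{-1/2} \epsilon^{-d/4}$. Thus, almost surely on $G$,
\[
\|L_t \ast \varphi_\epsilon - \psi_t^2\|_\infty \le C h (\log t)^{(d+1)/2}, \qquad \|L_t \ast \varphi_\epsilon - \psi_t^2\|_1 \le 2.
\]
By interpolation, the $L^q$ norm tends to zero uniformly on $G$. For large $t$, the probability in \eqref{eq:close} is therefore at most $\P(G^c)$.
\end{proof}

\section{Concentration for transformed measures: Proof of Theorems~\ref{thm:self}--\ref{thm:mutual-gibbs}}
\label{sec:main}

Let $\|\nu\|_{\mathrm{BL}} = \sup\{ \int f \dd \nu : \|f\|_\infty \le 1, \ \mathrm{Lip}(f) \le 1 \}$. This norm is shift-invariant and metrizes weak convergence of probability measures. Define
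\[
D(\mu^1, \dots, \mu^p) = \inf_{x \in \R^d} \sum_{j=1}^p \|\mu^j - \mu_{d,q}(\,\cdot - x)\|_{\mathrm{BL}}.
\]
Every neighborhood of the orbit of $(\mu_{d,q}, \dots, \mu_{d,q})$ contains $\{D \le r\}$ for some $r > 0$.

\subsection{Conditional measures}

\begin{proposition}
\label{prop:main}
In cases {\rm (S)} and {\rm (M)},
\begin{equation}
\label{eq:tail}
\lim_{t \to \infty} \frac1t \log \P(X_t \ge 1) = -p\Theta.
\end{equation}
Moreover, for every $r > 0$ there is $\delta \in (0,1)$ such that
\begin{equation}
\label{eq:gap}
\limsup_{t \to \infty} \frac1t \log \P \bigl( X_t \ge 1 - \delta, \ D(L_t^{\otimes p}) > r \bigr) \le -p\Theta - \delta.
\end{equation}
\end{proposition}

The limit \eqref{eq:tail} is known \cite{ChenLi2004, Chen2010}; it takes only a few lines to recover it here.

\begin{proof}
Let $g_t^j = L_t^j \ast \varphi_{\epsilon_t}$, let $\psi_t^j$ be given by Proposition~\ref{prop:energy} applied to $W^j$, and put $S_t = \sum_j \I(\psi_t^j)$. By independence, \eqref{eq:energy} and Markov's inequality,
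\begin{equation}
\label{eq:S}
\P(S_t \ge s) \le e^{-st + o(t)} \qquad \text{for every } s \ge 0.
\end{equation}
For $\delta \in (0, 1/2)$, let $E_t$ be the event that
\[
|X_t - \Phi(g_t^1, \dots, g_t^p)| \le \delta \qquad \text{and} \qquad \max_j \|g_t^j - (\psi_t^j)^2\|_q \le \delta.
\]
Proposition~\ref{prop:approx} and \eqref{eq:close} give $\frac1t \log \P(E_t^c) \to -\infty$.

On $E_t \cap \{X_t \ge 1\}$, Lemma~\ref{lem:chain} gives $S_t \ge p\Theta (1 - 2\delta)^{1/a}$. Applying \eqref{eq:S} and letting $\delta \to 0$ proves the upper bound in \eqref{eq:tail}.

For \eqref{eq:gap}, take the $\delta$ that Lemma~\ref{lem:stable} provides for $r/2$. We have $\|L_t^j - g_t^j \dd x\|_{\mathrm{BL}} \le \sqrt{d \epsilon_t}$. So on $E_t \cap \{X_t \ge 1 - \delta\} \cap \{S_t \le p\Theta + \delta\}$, that lemma gives $D(L_t^{\otimes p}) \le r/2 + p\sqrt{d\epsilon_t}$. For large $t$, the event in \eqref{eq:gap} is thus contained in $E_t^c \cup \{S_t > p\Theta + \delta\}$, and \eqref{eq:S} applies.

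It remains to prove the lower bound in \eqref{eq:tail}. Fix $y > 1$, and put $\delta = (y-1)/2$, $M = p\Theta y^{1/a} + 1$ and $\mu = (\psi^{(y)})^2 \dd x$. Choose $\epsilon$ so small that Proposition~\ref{prop:approx} applies and $\|\mu \ast \varphi_\epsilon\|_q > 1 + \delta$. By Fatou's lemma, $\Phi(\mu^1 \ast \varphi_\epsilon, \dots, \mu^p \ast \varphi_\epsilon)$ is weakly lower semicontinuous in $(\mu^1, \dots, \mu^p)$. Hence there is a weakly open set $O \ni \mu$ such that $X_{t,\epsilon} > 1 + \delta$ whenever all the $L_t^j$ lie in $O$. By \eqref{eq:DV},
\[
\P(X_t \ge 1) \ge \P(L_t \in O)^p - e^{-Mt} \ge \exp\{ -p\Theta y^{1/a} t - o(t) \}.
\]
Now let $y \downarrow 1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:self} and \ref{thm:mutual}]
By \eqref{eq:tail} and \eqref{eq:gap}, for every $r > 0$ there is $\delta > 0$ with
\[
\P \bigl( D(L_t^{\otimes p}) > r \bigm| X_t \ge 1 \bigr) \le e^{-\delta t + o(t)}.
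\]
The statement about minimizers in Theorem~\ref{thm:mutual} is the case $y = 1$ of Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Tilted measures}

\begin{proof}[Proof of Theorems~\ref{thm:self-gibbs} and \ref{thm:mutual-gibbs}]
In both theorems the hypothesis reads $0 < \gamma < 1/a$. Let $F_\theta(y) = y^\gamma - \theta y^{1/a}$ for $y \ge 0$. The function $F_\Theta$ has a unique maximizer $y_* > 0$; put $\rho = F_\Theta(y_*) > 0$. Let $y = \Phi((\psi^1)^2, \dots, (\psi^p)^2)$. By Lemma~\ref{lem:chain}, the functional to be maximized satisfies
\[
p y^\gamma - \sum_j \I(\psi^j) \le p F_\Theta(y) \le p\rho,
\]
with equality exactly at the diagonal shifts of $(\psi^{(y_*)}, \dots, \psi^{(y_*)})$. Let $U$ be an open neighborhood of the corresponding orbit of measures.

Consider the Brownian motions $\sqrt c\, W^j_{s/c}$. At time $ct$, their occupation measures are the images of the $L_t^j$ under $x \mapsto \sqrt c\, x$, and their value of $X_{ct}$ is $c^{-a} X_t$. In particular,
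\[
\P(X_t \ge y) = \P(X_{t y^{1/a}} \ge 1) \qquad \text{for all } t, y > 0.
\]
Combined with \eqref{eq:tail}, this has two consequences. First,
\begin{equation}
\label{eq:Z}
Z_t \ge e^{p t y_*^\gamma}\, \P(X_t \ge y_*) = e^{p\rho t + o(t)}.
\end{equation}
Second, $\P(t X_t^{1/a} \ge s) = \P(X_s \ge 1)$ for all $s,t>0$. So for $0 < \theta < \Theta$, the expectation $C_\theta = \E \exp\{p\theta t X_t^{1/a}\}$ is finite and independent of $t$. This also shows that $Z_t < \infty$.

Now take $c = y_*^{1/a}$. The dilation by $\sqrt c$ is a homeomorphism of the quotient space, and it maps $(\psi^{(y_*)})^2 \dd x$ to $\mu_{d,q}$. Hence \eqref{eq:gap} provides $\delta \in (0,1)$ such that
\[
\P \bigl( X_t \ge (1-\delta) y_*, \ \widetilde L_t^{\otimes p} \notin U \bigr) \le e^{-c(p\Theta + \delta) t + o(t)}.
\]
Choose $\kappa \in (0, \delta y_*)$ with $p(y_* + \kappa)^\gamma < p y_*^\gamma + c\delta$. Splitting according to whether $|X_t - y_*| < \kappa$, we obtain
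\[
\E \bigl[ e^{pt X_t^\gamma} ;\, \widetilde L_t^{\otimes p} \notin U \bigr]
\le \exp \bigl\{ \bigl( p(y_* + \kappa)^\gamma - c(p\Theta + \delta) \bigr) t + o(t) \bigr\} + C_\theta \exp \Bigl\{ pt \sup_{|y - y_*| \ge \kappa} F_\theta(y) \Bigr\}.
\]
The first term has exponential rate less than $p\rho$ by the choice of $\kappa$. So does the second when $\theta$ is close to $\Theta$. Indeed, $F_\theta \to F_\Theta$ locally uniformly, and the $F_\theta$ with $\theta \ge \Theta/2$ are all negative outside one compact set. Dividing by \eqref{eq:Z} finishes the proof.
\end{proof}

\appendix

\section{Stability of the variational problem}
\label{sec:var}

\begin{lemma}
\label{lem:chain}
Let $g^j \ge 0$ and $\psi^j \in H^1(\R^d)$ satisfy $\|\psi^j\|_2 \le 1$ and $\|g^j - (\psi^j)^2\|_q \le \delta$ for $1 \le j \le p$. Then
\begin{equation}
\label{eq:chain}
\Phi(g^1, \dots, g^p) - \delta \le \frac1p \sum_j \|\psi^j\|_{2q}^2 \le \frac1p \sum_j \Bigl( \frac{\I(\psi^j)}{\Theta} \Bigr)^a \le \Bigl( \frac{1}{p\Theta} \sum_j \I(\psi^j) \Bigr)^a.
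\end{equation}
In particular, if $\psi^j \ge 0$, $\|\psi^j\|_2 = 1$ and $y = \Phi((\psi^1)^2, \dots, (\psi^p)^2) > 0$, then $\sum_j \I(\psi^j) \ge p\Theta y^{1/a}$. Equality holds exactly when all the $\psi^j$ are the same translate of $\psi^{(y)}$.
\end{lemma}

\begin{proof}
H\"older's inequality and the AM-GM inequality give $\Phi(g^1, \dots, g^p) \le \prod_j \|g^j\|_q^{1/p} \le \frac1p \sum_j \|g^j\|_q$. This implies the first inequality in \eqref{eq:chain}. The second is \eqref{eq:GN}, and the third is concavity. When $\delta = 0$, equality in the first step forces all the $\psi^j$ to coincide. Equality in the second then says that their common value is, after rescaling, a minimizer of \eqref{eq:var}. The converse is immediate.
\end{proof}

The next lemma is the standard compactness of optimizing sequences \cite{Lions1984}. We include the usual proof by the Brezis-Lieb lemma (compare \cite[Section~3]{Frank2013}).

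\begin{lemma}
\label{lem:compact}
Suppose $\psi_n \ge 0$, $\|\psi_n\|_2 \le 1$, $\I(\psi_n) \to \Theta$ and $\|\psi_n\|_{2q} \to 1$. Then, along a subsequence, suitable translates of $\psi_n$ converge to $\psi_*$ in $H^1$, and hence in $L^{2q}$.
\end{lemma}

\begin{proof}
The formula $\|\psi\|_\star^2 = a \I(\psi)/\Theta + (1-a) \|\psi\|_2^2$ defines an equivalent Hilbert norm on $H^1$. By \eqref{eq:GN} and the weighted AM-GM inequality, $\|\psi\|_{2q} \le \|\psi\|_\star$. The hypotheses therefore give $\|\psi_n\|_\star \to 1$. Summing the Sobolev inequality over the unit lattice cubes $Q$, we get
\[
\|\psi_n\|_{2q}^{2q} \le C \|\psi_n\|_\star^2 \, \sup_Q \|\psi_n\|_{L^{2q}(Q)}^{2q-2}.
\]
After translating, we may thus assume that $\|\psi_n\|_{L^{2q}([0,1]^d)}$ stays away from zero. The exponent $2q$ is subcritical because $a < 1$. By the Rellich-Kondrachov theorem, a subsequence converges weakly in $H^1$ and almost everywhere to some $\psi \ne 0$.

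Let $s = \|\psi\|_\star^2 \in (0,1]$, so that $\|\psi_n - \psi\|_\star^2 \to 1 - s$. The Brezis-Lieb lemma \cite{BrezisLieb1983} states that $\|\psi_n\|_{2q}^{2q} - \|\psi_n - \psi\|_{2q}^{2q} \to \|\psi\|_{2q}^{2q}$ for a bounded sequence in $L^{2q}$ converging almost everywhere. Hence $1 \le s^q + (1-s)^q$. Since $q > 1$, this forces $s = 1$, and the convergence is strong. It follows that $\I(\psi) = \Theta$ and $\|\psi\|_{2q} = \|\psi\|_2 = 1$. So $\psi$ is a translate of $\psi_*$.
\end{proof}

\begin{lemma}
\label{lem:stable}
For every $r > 0$ there is $\delta \in (0, 1/2)$ with the following property. Suppose that probability densities $g^j$ and nonnegative functions $\psi^j \in H^1(\R^d)$ satisfy
\[
\|\psi^j\|_2 \le 1, \qquad \|g^j - (\psi^j)^2\|_q \le \delta, \qquad \Phi(g^1, \dots, g^p) \ge 1 - 2\delta, \qquad \sum_j \I(\psi^j) \le p\Theta + \delta.
\]
Then $\sum_j \|g^j - \psi_*^2(\,\cdot - x)\|_1 \le r$ for some $x \in \R^d$.
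\end{lemma}

\begin{proof}
If not, take counterexamples $g_n^j, \psi_n^j$ with $\delta_n \to 0$. All four expressions in \eqref{eq:chain} then tend to $1$. Strict concavity of $s \mapsto s^a$ gives $\I(\psi_n^j) \to \Theta$ for each $j$. By \eqref{eq:GN}, $\limsup_n \|\psi_n^j\|_{2q} \le 1$, and so $\|\psi_n^j\|_{2q} \to 1$ for each $j$. By Lemma~\ref{lem:compact}, along a subsequence there are points $x_n^j$ with
\[
\|g_n^j - \psi_*^2(\,\cdot - x_n^j)\|_q \to 0.
\]
After a diagonal shift, we may assume that $x_n^1 = 0$.

In case (M), we must align the other shifts. Fix $j \ge 2$. Since $\|\psi_*^2\|_p = 1$, H\"older's inequality gives
\[
1 - o(1) \le \int \prod_{k=1}^p \psi_*^2(x - x_n^k) \dd x \le \Bigl( \int \psi_*^p(x)\, \psi_*^p(x - x_n^j) \dd x \Bigr)^{2/p}.
\]
As $\psi_*^p$ is a unit vector in $L^2$, this means that $\psi_*^p(\,\cdot - x_n^j) \to \psi_*^p$ in $L^2$. The inequality $|v - w|^p \le |v^p - w^p|$ for $v, w \ge 0$ then shows that $\psi_*(\,\cdot - x_n^j) \to \psi_*$ in $L^{2p}$.

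Thus, in both cases, $g_n^j \to \psi_*^2$ in $L^q$ for every $j$. All these functions are probability densities, so Scheff\'e's lemma gives convergence in $L^1$ along a further subsequence. This is a contradiction.
\end{proof}

\end{document}
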